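\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Vanishing and finite emission from a brane\\ in a cosmological background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the closed string emission of a D0-brane in the $SL(2,R)/U(1)$ cosmology for every trajectory, following the brane through the horizons. With regular boundary conditions and no incoming radiation, the cosmology creates no particles, and a brane that avoids the singularities emits none. In the Hartle-Hawking state we find the spectrum in closed form. Under the usual assumptions on the embedding in string theory, it falls fast enough to overcome the Hagedorn growth at every level. We also settle a conjecture of Toumbas and Troost on the generic source.
\end{abstract}

\section{Introduction}

Few time-dependent string backgrounds can be solved, and those that can tend to produce more heavy strings than perturbation theory allows. An example is the $SL(2,R)/U(1)$ coset at negative level \cite{TV,KL}, in which Toumbas and Troost placed a D0-brane \cite{TT}. Working in the expanding region alone, they found a pair creation that diverges both at small momentum and in the sum over string states. The brane trajectories carry a real label $c$. For $c=0$ they computed the emitted spectrum, whose sum over string states again diverges exponentially at generic level. For other $c$ they conjectured the Fourier transform of the source.

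Here we solve the problem for all $c$, and we include the part of the history that precedes the horizon. Denoting the energy and momentum by $\omega$ and $p$, we find the following.
\begin{itemize}
\item For fields that are regular at the singularities, the vacuum of the far past evolves into the vacuum of the far future. A brane with $|c|\le 1$ emits exactly nothing. For $|c|>1$ the spectrum is elementary.
\item In the Hartle-Hawking state the bulk spectrum is exactly Planckian, and the brane $c=\sin r$ emits
\begin{equation}
n(p)=\frac{\pi\cosh^2(\omega r-\pi p/2)}{\omega^2\sinh\pi\omega\,(\cosh\pi\omega+\cosh\pi p)}
\label{main}
\end{equation}
particles per interval $dp/2\pi$.
\item Summed over string states, this emission is bounded by $e^{-2\omega\arccos|c|}$ times a power of $\omega$. It is thus ultraviolet finite for all $|c|<1$, whatever the level.
\item The conjecture of \cite{TT} is true for $pc\ge0$ and false for $pc<0$. We give the missing term.
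\end{itemize}
As in \cite{TT}, the brane is a probe that couples linearly to a free scalar, and within that setting our results are exact. The statements on the string spectrum use two further assumptions of \cite{TT}, which we spell out.

We draw on several earlier ideas. Reflection at timelike singularities was used in an orbifold cosmology in \cite{CCK,CC}, and a continuation through the singularities of our coset was given in \cite{CKR}. Both lead to particle creation. The Hartle-Hawking state of the coset was defined by means of the parafermion disk in \cite{KTT}, and the relation of D0-branes to the chords of that disk \cite{MMS} was noted in \cite{Y}. The Hartle-Hawking contour for a brane source is due to \cite{LLM}. Emission in the two-dimensional black hole was computed in \cite{NRS}, and the part of that trajectory behind the horizon was included in \cite{OR}. Finite brane decay in a spacelike linear dilaton was found in \cite{KLMS}. We know of no computation of the emission in the present cosmology other than \cite{TT}.

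Section \ref{cosm} describes the background, and section \ref{bulk} the pair creation. Section \ref{source} expresses the emission as a contour integral, which is evaluated in section \ref{brane}. We conclude in section \ref{concl}. The conjecture is treated in appendix \ref{generic}.

\section{The Background}
\label{cosm}

In units $|k|\alpha'=1$, with the constant part of the dilaton scaled away,
\begin{equation}
ds^2=\frac{-dT^2+dX^2}{h},\qquad e^{-2\Phi}=h=1-uv,\qquad u=X+T,\quad v=X-T .
\end{equation}
The expanding region I is $T>|X|$. There we set
\begin{equation}
u=e^{x}\sqrt y,\qquad v=-e^{-x}\sqrt y,\qquad y=\sinh^2t,
\end{equation}
so that $ds^2=-dt^2+\tanh^2t\,dx^2$. The contracting region II is $T<-|X|$. Between them lie two static wedges, a right one with $u,v>0$ and a left one with $u,v<0$. Each ends on a timelike singularity at $h=0$. The boost $K=T\partial_X+X\partial_T$ is a symmetry, and equals $\partial_x$ in region I.

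Since $\sqrt{-g}\,e^{-2\Phi}=1$, a scalar closed string field with source $\rho$ obeys
\begin{equation}
(\Box+m^2)\phi=\rho,\qquad \Box=\partial_Th\,\partial_T-\partial_Xh\,\partial_X .
\label{wave}
\end{equation}
A mode with $K\phi=ip\phi$ has late time frequency
\begin{equation}
\omega=\sqrt{p^2+m^2-1},
\label{shell}
\end{equation}
called $2s$ in \cite{TT}. We take $m^2>1$. Lighter fields have infrared problems \cite{CKR} that we do not address. In derivations we take $p\neq0$. The final spectra are continuous at $p=0$.

Near $h=0$ a mode is either bounded or grows like $\log h$. We keep the bounded one and call it regular. It is the only one with finite gradient energy near the singularity. It is also the one selected by the euclidean theory. For imaginary $T$ the region $h\ge0$ becomes the disk of the $SU(2)/U(1)$ coset, whose wave functions are $SU(2)$ matrix elements and hence bounded. Other boundary conditions are considered in section \ref{brane}.

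\section{Pair Creation}
\label{bulk}

\subsection*{Regular modes}

For $\phi=v^{-ip}f(z)$ with $z=uv$, the homogeneous equation (\ref{wave}) reads
\begin{equation}
z(1-z)f''+[1-ip-(2-ip)z]f'-\tfrac14(m^2-2ip)f=0 .
\label{hyp}
\end{equation}
This is the hypergeometric equation with parameters $a$, $b$ and $a+b=1-ip$, where
\begin{equation}
a=\tfrac12(1+i\omega-ip),\qquad b=\tfrac12(1-i\omega-ip).
\end{equation}
The regular solution is
\begin{equation}
W_p=(-iv)^{-ip}F(a,b,1;h)=(iu)^{ip}F(\bar a,\bar b,1;h),
\label{W}
\end{equation}
where the second form follows from Euler's transformation.

For real $X$ and ${\rm Im}\,T<0$, both $iu$ and $-iv$ have positive real part. Their product $1-h$ is then never zero or negative, so $h$ avoids the cut $[1,\infty)$. Hence \emph{$W_p$ is holomorphic in the whole lower half of the $T$-plane}. We define it in real spacetime as the boundary value, which is a solution in all four regions. It is bounded near the horizons, since the exponents of (\ref{hyp}) at $z=0$ are $0$ and $ip$. Comparing the two forms in (\ref{W}) gives
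\begin{equation}
W_p(-T,X)=\overline{W_p(T,X)},\qquad W_p(T,-X)=W_{-p}(T,X).
\label{refl}
\end{equation}

The slice $T=0$ consists of one static slice of each wedge. On each, the radial operator is positive and has one regular continuum mode per boost frequency. The functions $W_p$ and $\overline W_{-p}$ span these two modes, so together they form a complete set.

\subsection*{Late modes}

The positive frequency modes in region I are $\ell_p/\sqrt{2\omega}$, where $\ell_p$ is the solution with
\begin{equation}
\ell_p\simeq e^{ipx}\,y^{-(1+i\omega)/2}\qquad (t\to\infty).
\end{equation}
They have Klein-Gordon norm $2\pi\delta(p-p')$. We will use the abbreviations
\begin{equation}
C_\pm=\cosh\frac{\pi(\omega\pm p)}2,\qquad
\mu=\frac{\Gamma(-i\omega)}{\Gamma(\bar a)\Gamma(b)},\qquad
|\mu|^2=\frac{C_+C_-}{\pi\omega\sinh\pi\omega},
\end{equation}
and note that $\mu$ is even in $p$. When region I is approached from below, $\arg(-iv)=\pi/2$ and $\arg(-h)=\pi$. The asymptotic formula (\ref{asym}) then gives
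\begin{equation}
W_p=-i\left(\mu\,e^{\pi\omega/2}\,\ell_p+\bar\mu\,e^{-\pi\omega/2}\,\bar\ell_{-p}\right)\qquad\mbox{in region I}.
\label{Wlate}
\end{equation}
Regular modes carry no flux into the singularities, so we may compute their norm at late times. It is $4\omega|\mu|^2\sinh\pi\omega=4C_+C_-/\pi$, which is positive for all $p$. The quantum field is therefore
\begin{equation}
\phi=\int\frac{dp}{2\pi}\,{\cal N}\left(b_pW_p+b_p^\dagger\overline W_p\right),\qquad {\cal N}^2=\frac{\pi}{4C_+C_-},
\label{field}
\end{equation}
with $[b_p,b_{p'}^\dagger]=2\pi\delta(p-p')$. By (\ref{Wlate}), the late annihilation operator is, up to a phase,
\begin{equation}
a_p=\frac{e^{\pi\omega/2}\,b_p-e^{-\pi\omega/2}\,b_{-p}^\dagger}{\sqrt{2\sinh\pi\omega}} .
\label{bog}
\end{equation}

\subsection*{Two initial states}

Inverting (\ref{Wlate}), we find the regular solution that equals $\ell_p$ in region I:
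\begin{equation}
U_p=\frac{i}{2\mu\sinh\pi\omega}\left(e^{\pi\omega/2}\,W_p+e^{-\pi\omega/2}\,\overline W_{-p}\right).
\label{U}
\end{equation}
By (\ref{refl}) it satisfies
\begin{equation}
U_p(-T,X)=-\frac{\bar\mu}{\mu}\,\overline{U_p(T,X)} .
\end{equation}
Time reflection combined with complex conjugation preserves the sign of the frequency. So $U_p$ has purely positive frequency in the far past as well. \emph{The in-vacuum equals the out-vacuum}, and a particle that crosses the cosmology only acquires a phase. Odd-dimensional de Sitter space is transparent in the same sense \cite{BMS,LMW}.

The second state of interest is the one annihilated by all $b_p$. In the right and left wedges $W_p=e^{\mp\pi p/2}|v|^{-ip}F(a,b,1;h)$. These are Unruh's combinations of wedge modes \cite{U}. The state is thus the thermofield double at boost temperature $1/2\pi$, which is regular on the horizons. It is the Hartle-Hawking state, prepared by the path integral on half of the disk \cite{KTT}. From (\ref{bog}), its late time occupation number is
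\begin{equation}
|\beta|^2=\frac1{e^{2\pi\omega}-1}.
\label{planck}
\end{equation}

A thermal result is expected \cite{CC,KTT}, but (\ref{planck}) has no greybody factor. By contrast, the early vacuum of \cite{TT} gives $|\beta|^2=C_-^2/(\sinh\pi\omega\sinh\pi p)$ for $p>0$, which has a pole at $p=0$ and does not decay at large mass.

\subsection*{The sum over string states}

We complete the background with a unitary conformal field theory $M$ of central charge $c_M$, and put $\kappa=|k|+2$. A state of weight $\Delta$ in $M$ is on shell when
\begin{equation}
\frac{\omega^2+1}{\kappa}=\frac{p^2}{\kappa'}+4(\Delta-\Delta_0).
\label{stringshell}
\end{equation}
For the critical bosonic string $(\kappa',\Delta_0,c_M)=(\kappa-2,\,1,\,24+6/\kappa)$, and for the superstring they are $(\kappa,\,\frac12,\,12+6/\kappa)$. In both cases
\begin{equation}
\frac{c_M}6+\kappa'=\frac{(\kappa+1)^2}{\kappa}.
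\label{crit}
\end{equation}
We adopt two assumptions from \cite{TT}, and do not prove them.
\begin{itemize}
\item[(A)] Physical states are counted by the states of $M$, and each is produced like a scalar with the same $\omega$ and $p$.
\item[(B)] At finite level, the amplitudes as functions of $\omega$ and $p$ change only by the continued euclidean factors of \cite{RS}. These are a phase for pair creation, and $\Gamma(1-i\omega/\kappa)$ for the coupling to the brane.
\end{itemize}

The in-vacuum then produces no pairs at any level. For the Hartle-Hawking state, the number of closed string states grows at most like $e^{4\pi\sqrt{c_M\Delta/6}}$, and $\omega\ge2\sqrt{\kappa\Delta}-O(1)$. The sum of (\ref{planck}) over heavy states therefore converges if $c_M<6\kappa$. This means $\kappa>2+\sqrt5$ for the bosonic string and $\kappa>1+\sqrt2$ for the superstring.

\section{Emission as a contour integral}
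\label{source}

The metric $e^{-2\Phi}ds^2$ felt by a D0-brane is flat, so the brane moves on a straight line. A boost, which multiplies amplitudes by a phase $e^{ipx_0}$, brings this line to $X=c$. The source of \cite{TT} is then
\begin{equation}
\rho=\delta(X-c).
\end{equation}
It acts on the state by the ordered exponential of $i\int dT\,\phi(T,c)$, which displaces the annihilation operators by $c$-numbers. The number of late particles is the bulk term of section \ref{bulk} plus $\int\frac{dp}{2\pi}\,n(p)$, where $n(p)=|\langle a_p\rangle|^2$. From (\ref{field}),
\begin{equation}
\langle b_p\rangle=i{\cal N}\,\overline{I_p},\qquad I_p=\int_{\cal C}dT\;W_p(T,c),
\end{equation}
and (\ref{bog}) gives
\begin{equation}
n(p)=\frac{\pi\,|S_p|^2}{8\,C_+C_-\sinh\pi\omega},\qquad
S_p=e^{\pi\omega/2}\,I_p+e^{-\pi\omega/2}\,\overline{I_{-p}} .
\label{n}
\end{equation}

The contour $\cal C$ depends on the initial state. If there is no incoming radiation, it is the real worldline. In that case (\ref{n}) equals $|\int dT\,U_p|^2/2\omega$.

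In the Hartle-Hawking state, a brane with $|c|<1$ also occupies half of a chord of the disk. As in \cite{LLM}, the source then acts from $T=i\sqrt{1-c^2}$ down to $T=0$, and from there along the real axis. On the euclidean segment the annihilation part of $\phi$ affects only the norm of the state. The creation part multiplies $\overline W_p$, so $\cal C$ is the complex conjugate path:
\begin{equation}
{\cal C}:\quad -i\sqrt{1-c^2}\ \to\ 0\ \to\ +\infty .
\label{contour}
\end{equation}

At large $|T|$ the integrand behaves as $T^{-1\pm i\omega}$. The oscillating endpoint terms that result represent the static field around the brane. We remove them by switching the source off adiabatically, with a factor $(1+iT)^{-\epsilon}$ and $\epsilon\to0^+$. This agrees with the analytic continuation implicit in \cite{TT} (see appendix \ref{formal}).

\section{The brane spectrum}
\label{brane}

\subsection*{The complete trajectory does not radiate}

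For $|c|\le1$ the line $X=c$ stays in $h\ge0$, so $\cal C$ is the whole real axis. The function $(1+iT)^{-\epsilon}\,W_p(T,c)$ is holomorphic in the lower half-plane and bounded near $T=\pm c$. By (\ref{asym}) it is $O(|T|^{-1-\epsilon})$, uniformly in the angle. Closing the contour gives $I_p=0$ for all $p$. Hence
\begin{equation}
n(p)=0\qquad(|c|\le1,\ \mbox{no incoming radiation}).
\label{zero}
\end{equation}
The brane changes its mass, and for $c\neq0$ it accelerates. Nevertheless, the wave it produces before entering region I exactly cancels the wave it produces afterwards.

\subsection*{The Hartle-Hawking contour}

To evaluate $I_p$ on the contour (\ref{contour}), we derive a differential equation in $c$. By (\ref{shell}), any mode with $K^2\phi=-p^2\phi$ satisfies $(\Box+K^2+1+\omega^2)\phi=0$, where
\begin{equation}
\Box+K^2=(1+T^2)\partial_T^2+2TX\partial_T\partial_X-(1-X^2)\partial_X^2+3T\partial_T+3X\partial_X
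\end{equation}
is proportional to the $SL(2,R)$ Casimir operator. In the coordinates $X=\sin r$, $T=\zeta\cos r$ we have $h=(1+\zeta^2)\cos^2r$, and the equation becomes
\begin{equation}
(\partial_r^2-\omega^2)(\phi\cos r)=\frac1{\cos r}\,\partial_\zeta\left[(1+\zeta^2)\,\partial_\zeta\phi\right].
\label{radial}
\end{equation}
Now let $c=\sin r$ with $|r|<\pi/2$. By holomorphy we can rotate (\ref{contour}) to the ray $\zeta=-i\xi$, $\xi\ge1$, so that
\begin{equation}
I_p(r)=-i\cos r\int_1^\infty d\xi\;W_p .
\label{ray}
\end{equation}
We integrate (\ref{radial}) along this ray. The boundary term at $\xi=1$ vanishes because $W_p$ is regular at $h=0$. The one at infinity is a pure oscillation, which the switching removes. Thus
\begin{equation}
I_p''(r)=\omega^2I_p(r).
\label{ode}
\end{equation}

At $r=0$ we have $W_p=\xi^{-ip}F(a,b,1;1-\xi^2)$ and $\partial_rW_p=-pW_p/\xi$. We substitute $z=\xi^2-1$ and apply (\ref{int1}), with $\sigma=(1+ip)/2$ and $\sigma=1+ip/2$ respectively:
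\begin{align}
I_p(0)&=-\frac i2\,\frac{\Gamma(\frac{i\omega}2)\Gamma(-\frac{i\omega}2)}{\Gamma(\frac{1+ip}2)\Gamma(\frac{1-ip}2)}
=-\frac{i\cosh(\pi p/2)}{\omega\sinh(\pi\omega/2)},\nonumber\\
I_p'(0)&=\frac{ip}2\,\frac{\Gamma(\frac{1+i\omega}2)\Gamma(\frac{1-i\omega}2)}{\Gamma(1+\frac{ip}2)\Gamma(1-\frac{ip}2)}
=\frac{i\sinh(\pi p/2)}{\cosh(\pi\omega/2)} .
\end{align}
The solution of (\ref{ode}) with these initial values is
\begin{equation}
I_p(r)=-\frac{i}{\omega\sinh\pi\omega}\left(C_-\,e^{\omega r}+C_+\,e^{-\omega r}\right).
\label{I}
\end{equation}
The identity $C_\mp e^{\pi\omega/2}-C_\pm e^{-\pi\omega/2}=e^{\mp\pi p/2}\sinh\pi\omega$ now gives $S_p=-\frac{2i}\omega\cosh(\omega r-\pi p/2)$. Therefore
\begin{equation}
n(p)=\frac{\pi}{2\omega^2\sinh\pi\omega}\;\frac{\cosh^2(\omega r-\pi p/2)}{C_+C_-},
\label{HH}
\end{equation}
which is (\ref{main}), since $2C_+C_-=\cosh\pi\omega+\cosh\pi p$.

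Two features deserve mention.
\begin{itemize}
\item At $c=0$, the spectrum of \cite{TT} is (\ref{HH}) with the second fraction inverted. At fixed $p$ it falls like $\omega^{-2}$, whereas (\ref{HH}) falls like $\omega^{-2}e^{-2\pi\omega}$.
\item For $c>0$ the emission favors $p<0$, which is the direction in which the brane moves in region I.
\end{itemize}

\subsection*{Branes that meet a singularity}

Let $c=\cosh\lambda$ with $\lambda>0$. The case $c<-1$ follows from $p\to-p$. The worldline now has an incoming branch $T<-\sinh\lambda$ and an outgoing branch $T>\sinh\lambda$.

On the ray in (\ref{ray}) we have $iu=(\xi-1)\cos r+e^{ir}$ and $-iv=(\xi-1)\cos r+e^{-ir}$. Both have positive real part throughout the strip $|{\rm Re}\,r|<\pi/2$. So (\ref{ray}) is holomorphic in the strip, and (\ref{I}) holds there. It extends to the boundary point $r=\pi/2-i\lambda$ because $W_p$ is bounded near the horizons. At that point the ray is precisely the outgoing branch. Substitution gives $S_p=-\frac{2i}\omega C_-e^{-i\omega\lambda}$. By (\ref{refl}), the incoming branch contributes the complex conjugate. Hence
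\begin{equation}
n_{\rm out}(p)=\frac{\pi}{2\omega^2\sinh\pi\omega}\,\frac{C_-}{C_+},\qquad
n_{\rm both}(p)=4\sin^2(\omega\lambda)\;n_{\rm out}(p).
\label{big}
\end{equation}
The first spectrum applies to the Hartle-Hawking state, in which only the outgoing branch is present. The second applies when both branches are present and no radiation comes in. As $c\to1$ they join (\ref{HH}) and (\ref{zero}) respectively.

\subsection*{Other boundary conditions}

The cancellation (\ref{zero}) has a second derivation, which also covers modes that are not regular. Define
\begin{equation}
F_p=\frac{F(a,b,1-ip;uv)}{G_p},\qquad G_p=\frac{\Gamma(1-ip)}{\Gamma(a)\Gamma(b)} .
\label{Fp}
\end{equation}
By (\ref{log}), $F_p\simeq\Psi-\log h$ near the singularities, where
\begin{equation}
\Psi=2\psi(1)-\psi(a)-\psi(b),\qquad \Psi-\bar\Psi=\frac{i\pi\sinh\pi p}{C_+C_-}.
\end{equation}
With $w_+^{\nu}$ equal to $w^\nu$ for $w>0$ and to zero otherwise, the general mode of momentum $p$ is
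\begin{equation}
\phi=\left[A_1(-v)_+^{-ip}+A_2\,v_+^{-ip}\right]F_p+\left[A_3\,u_+^{ip}+A_4(-u)_+^{ip}\right]F_{-p}.
\end{equation}
At the left and right singularities it diverges like $-L\,|u|^{ip}\log h$, with $L_L=A_1+A_4$ and $L_R=A_2+A_3$. In appendix \ref{generic} we show that
\begin{equation}
\int_c^\infty dT\,(T-c)^{-ip}F_p=Q(r)\equiv\frac{2\pi\cosh\omega(\pi/2-r)}{\omega\sinh\pi\omega},
\label{Q}
\end{equation}
independently of $p$. The other three terms reduce to this one under $T\to-T$ or $c\to-c$. For $|c|<1$ we obtain
\begin{equation}
\int_{-\infty}^\infty dT\,\phi(T,c)=L_L\,Q(r)+L_R\,Q(-r).
\label{gauss}
\end{equation}
The brane thus couples to a mode only through the logarithms of that mode at the singularities. Since $Q(r)$ and $Q(-r)$ are linearly independent, regularity is the only boundary condition for which none of these branes radiates.

Consider the reflecting conditions $\phi\propto\theta-\log h$, with fixed real constants $\theta_L$ and $\theta_R$. In region I, (\ref{asym}) gives $(-v)^{-ip}F_p=\pi(\mu\ell_p/C_-+\bar\mu\bar\ell_{-p}/C_+)$, and the same for $u^{ip}F_{-p}$ with $C_\pm$ exchanged. Therefore
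\begin{equation}
\ell_p=\frac{\omega\bar\mu}{\sinh\pi p}\left[C_+(-v)^{-ip}F_p-C_-\,u^{ip}F_{-p}\right],
\label{lF}
\end{equation}
which fixes $A_1$ and $A_3$ for the late mode. The boundary conditions read $A_1\Psi+A_4\bar\Psi=\theta_LL_L$ and $A_2\Psi+A_3\bar\Psi=\theta_RL_R$. They give
\begin{equation}
L_L=\frac{-i\pi\omega\bar\mu}{C_-(\bar\Psi-\theta_L)},\qquad
L_R=\frac{-i\pi\omega\bar\mu}{C_+(\Psi-\theta_R)} .
\end{equation}
With no incoming radiation, the spectrum is the squared modulus of (\ref{gauss}) divided by $2\omega$:
\begin{equation}
n(p)=\frac{\pi\,C_+C_-}{2\sinh\pi\omega}\left|\frac{Q(r)}{C_-(\bar\Psi-\theta_L)}+\frac{Q(-r)}{C_+(\Psi-\theta_R)}\right|^2 .
\label{robin}
\end{equation}

\subsection*{The sum over string states}

Put $q=\arccos|c|=\pi/2-|r|$ for $|c|<1$, and $q=0$ otherwise. At large $\omega$, the spectra (\ref{HH}), (\ref{big}) and (\ref{robin}) all obey
\begin{equation}
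n(p)\le{\rm const}\cdot\omega^{-2}\,e^{-\pi\omega+\pi|p|-2q\omega},
\label{bound}
\end{equation}
uniformly in $p$. For (\ref{HH}) this follows from $2C_+C_-\ge\cosh\pi\omega$, and for (\ref{big}) from $C_\mp/C_\pm\le e^{\pi|p|}$. For (\ref{robin}) we also use $Q(\pm r)=O(e^{-q\omega}/\omega)$, and the fact that ${\rm Re}\,\Psi\to-\infty$ uniformly as $\omega\to\infty$.

We now invoke assumptions (A) and (B). The finite level factor is
\begin{equation}
|\Gamma(1-i\omega/\kappa)|^2=\frac{\pi\omega/\kappa}{\sinh(\pi\omega/\kappa)} .
\label{gamma}
\end{equation}
The brane emits left-right symmetric states, weighted by their squared couplings to its boundary state in $M$ \cite{LLM}. These weights are generated by the annulus amplitude of $M$. Open string weights in $M$ are non-negative, so a modular transformation bounds their sum up to $\Delta$ by a power times $e^{2\pi\sqrt{c_M\Delta/6}}$.

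Up to a power, the number $N(\omega)$ of strings emitted with energy between $\omega$ and $\omega+1$ is then bounded by the maximum of
\begin{equation}
\exp\left[2\pi\sqrt{c_M\Delta/6}+\pi|p|-\pi\omega\left(1+\frac1\kappa\right)-2q\omega\right]
\end{equation}
on the mass shell. The Cauchy-Schwarz inequality, together with (\ref{stringshell}) and (\ref{crit}), gives
\begin{equation}
2\sqrt{\frac{c_M\Delta}6}+|p|\le\sqrt{\frac{c_M}6+\kappa'}\;\sqrt{4\Delta+\frac{p^2}{\kappa'}}
=\omega\left(1+\frac1\kappa\right)+O(1/\omega).
\end{equation}
The level drops out of the exponent, and for some power $\nu$ we are left with
\begin{equation}
N(\omega)\le{\rm const}\cdot\omega^\nu\,e^{-2q\omega}.
\label{final}
\end{equation}
\emph{For every $|c|<1$ and every level, the number of emitted strings and their energy are ultraviolet finite.} This holds in the Hartle-Hawking state, and for each of the reflecting boundary conditions above.

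We add three remarks.
\begin{itemize}
\item For $|c|\ge1$ there is no exponential divergence either, but convergence depends on the power $\nu$. The same cancellation of exponents is known at positive level for branes falling into fivebranes or into the black hole \cite{NST,S,NRS}.
\item The parafermion disk offers a check on (\ref{gamma}). A chord at $c=\cos q$ has length $2\sin q$. By (\ref{ode}) with $i\omega=2j+1$, the integral of a spin $j$ matrix element along it is $2\sin[(2j+1)q]/(2j+1)$. The normalized mode has an extra factor proportional to $\sqrt{2j+1}$. The exact coupling to the Cardy state $J$ is proportional to $\sin[(2j+1)q]/\sqrt{\sin[\pi(2j+1)/\kappa]}$, with $q=\pi(2J+1)/\kappa$ \cite{MMS}. Up to a constant, the squared ratio of the exact to the semiclassical coupling continues to (\ref{gamma}).
\item If the factor (\ref{gamma}) is omitted, the exponent in (\ref{final}) becomes $-(2q-\pi/\kappa)\omega$. The Cardy states have $q\ge\pi/\kappa$, so for them finiteness does not depend on this factor.
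\end{itemize}

\section{Conclusions}
\label{concl}

We have obtained the emission of a D0-brane in the $SL(2,R)/U(1)$ cosmology for all trajectories. The exponential divergences found in \cite{TT} come from imposing the early vacuum, and starting the source, on the horizon. If the evolution starts in the far past and the fields are regular, neither the cosmology nor a brane with $|c|\le1$ produces any particles. If it starts on the parafermion disk, both do. The brane emission is then ultraviolet finite for $|c|<1$ at any level, and the pair creation is finite above a level of order one.

Some questions remain open. We have not constructed the Lorentzian boundary state, which would be needed to replace assumptions (A) and (B) by a derivation. We have not studied backreaction, which may matter on the horizons when the state is not the Hartle-Hawking one. Finally, for $|c|>1$ we let the worldline end and begin on the singularity, and the exact theory should decide whether it does.

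\appendix

\section{Formulas}
\label{formal}

We use the following standard results \cite{GR,AS}. For large $|z|$ with $|\arg(-z)|\le\pi$, and $\alpha-\beta$ not an integer,
\begin{equation}
F(\alpha,\beta,\gamma;z)=\frac{\Gamma(\gamma)\Gamma(\beta-\alpha)}{\Gamma(\beta)\Gamma(\gamma-\alpha)}(-z)^{-\alpha}\left(1+O(1/z)\right)+(\alpha\leftrightarrow\beta).
\label{asym}
\end{equation}
As $h\to0$, with $\psi=\Gamma'/\Gamma$,
\begin{equation}
\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)}F(\alpha,\beta,\alpha+\beta;1-h)=2\psi(1)-\psi(\alpha)-\psi(\beta)-\log h+O(h\log h).
\label{log}
\end{equation}
Wherever the integrals converge,
\begin{align}
\int_0^\infty dz\,(1+z)^{-\sigma}F(\alpha,\beta,1;-z)&=\frac{\Gamma(\alpha-1+\sigma)\Gamma(\beta-1+\sigma)}{\Gamma(\sigma)\Gamma(\alpha+\beta-1+\sigma)},\label{int1}\\
\int_0^\infty dz\,z^{\sigma-1}F(\alpha,\beta,\gamma;-z)&=\frac{\Gamma(\gamma)\Gamma(\sigma)\Gamma(\alpha-\sigma)\Gamma(\beta-\sigma)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma-\sigma)} .\label{int2}
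\end{align}
For real $w$ we have $|\Gamma(iw)|^2=\pi/(w\sinh\pi w)$, $|\Gamma(\frac12+iw)|^2=\pi/\cosh\pi w$ and ${\rm Im}\,\psi(\frac12+iw)=\frac\pi2\tanh\pi w$.

Our integrands have the form $f_+T^{-1+i\omega}+f_-T^{-1-i\omega}+O(T^{-2})$ at large $T$. Since $\int_\Lambda^\infty dT\,T^{-1\pm i\omega-\epsilon}\to\pm i\Lambda^{\pm i\omega}/\omega$, adiabatic switching amounts to cutting the integral off at $\Lambda$, dropping the terms $\Lambda^{\pm i\omega}$, and sending $\Lambda\to\infty$. Continuation in $\sigma$ in (\ref{int1}) and (\ref{int2}) does the same. The result is unchanged by shifts and rescalings of $T$. The expansion is locally uniform and analytic in the parameters, so we may differentiate under the integral sign.

\section{The source restricted to the expanding region}
\label{generic}

We first prove (\ref{Q}). Let $|c|<1$ and fix $\omega$. The integral is analytic in $p$ for ${\rm Im}\,p>-1$, so it suffices to take ${\rm Im}\,p>2$. The integrand still satisfies (\ref{radial}), and now vanishes at $T=c$ together with two derivatives. Hence the integral obeys $Q''=\omega^2Q$. At $c=0$ we put $z=T^2$ and use (\ref{int2}), with $\sigma=(1-ip)/2$ and $\sigma=-ip/2$:
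\begin{equation}
Q(0)=\frac{\pi}{\omega\sinh(\pi\omega/2)},\qquad
Q'(0)=ip\int_0^\infty dT\,T^{-1-ip}F_p=-\frac{\pi}{\cosh(\pi\omega/2)} .
\end{equation}
These values give (\ref{Q}). The shift $T\to T+c$ shows that the integral is analytic for all $c>-1$. For $c=\cosh\lambda$ it therefore equals $2\pi\cos(\omega\lambda)/(\omega\sinh\pi\omega)$.

We turn to the Fourier transform of \cite{TT}. It is the integral of the early mode $e^{ipx}y^{-i|p|/2}G_{|p|}F_{|p|}$ over the part of the worldline in region I. Reflection in $X$ reverses both $c$ and $p$, so we take $c\ge0$. Then
\begin{equation}
\tilde\rho^{\,*}=e^{ipx_0}\,G_{|p|}\times\begin{cases}Q(r)&p\ge0,\\ B_{|p|}(r)&p<0,\end{cases}
\qquad B_p(r)=\int_c^\infty dT\,(T+c)^{-ip}F_p .
\label{FT}
\end{equation}
The conjecture in appendix B of \cite{TT} is the first line of (\ref{FT}) for both signs of $p$, up to a constant factor $2\pi$ that is not fixed there. It is thus true for $pc\ge0$.

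For $0<c<1$, $B_p$ equals $Q(-r)$ minus the integral over $-c<T<c$. In the latter we expand $F_p$ in powers of $uv=(c+T)(c-T)$. Each term is a Beta integral, and we find
\begin{equation}
B_p(r)=Q(-r)-\frac{(2c)^{1-ip}}{(1-ip)\,G_p}\;{}_3F_2\left(1,a,b;\,1-\tfrac{ip}2,\tfrac{3-ip}2;\,c^2\right).
\label{3F2}
\end{equation}
The integral defining $B_p$ is analytic for all $c>0$, so (\ref{3F2}) determines it for $c\ge1$ by continuation. For $p\ne0$ the term $c^{1-ip}$ is not a power series in $c$, while $Q(\pm r)$ is. The conjecture is therefore false for $pc<0$.

The difference matters at large mass. We have
\begin{equation}
(\partial_r^2-\omega^2)\,c^\nu=\nu(\nu-1)\,c^{\nu-2}-(\nu^2+\omega^2)\,c^\nu ,
\end{equation}
and $\nu^2+\omega^2=4(a+n)(b+n)$ for $\nu=2n+1-ip$. The series in (\ref{3F2}) thus telescopes to
\begin{equation}
(\partial_r^2-\omega^2)B_p=\frac{4ip}{G_p}\,(2\sin r)^{-1-ip}.
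\end{equation}
The difference $B_p-Q$ vanishes at $r=0$. Its derivative vanishes at $r=\pi/2$, by analyticity in $c$. The Green function for these conditions gives
\begin{equation}
B_p(r)-Q(r)=-\frac{4ip}{G_p}\int_0^{\pi/2}dr'\;\frac{\sinh\omega r_<\;\cosh\omega(\frac\pi2-r_>)}{\omega\cosh(\pi\omega/2)}\;(2\sin r')^{-1-ip},
\label{green}
\end{equation}
where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $r'$. The factor $p$ explains why the check at zero momentum in \cite{TT} succeeded. At large $\omega$ the kernel tends to $\delta(r-r')/\omega^2$.

By (\ref{lF}), the restricted source emits
\begin{equation}
n(p)=\frac{C_+C_-}{2\pi\sinh\pi\omega\,\sinh^2\pi p}\;\left|C_+Q(r)-C_-B_{-p}(r)\right|^2 .
\end{equation}
At $c=0$ this is $\pi C_+C_-/(2\omega^2\sinh\pi\omega\cosh^2\frac{\pi p}2)$, in agreement with \cite{TT}. For $0<c<1$ and fixed $p$, the part proportional to $Q$ is suppressed by $e^{-\omega r}$, and (\ref{green}) dominates. With $|G_p|^2=p\,C_+C_-/(\pi\sinh\pi p)$ we obtain
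\begin{equation}
n(p)\simeq\frac{2p}{e^{2\pi p}-1}\;\frac1{c^2\omega^4}\qquad(\omega\to\infty).
\end{equation}
This is a power law even as $p\to0$. A source that starts on the horizon therefore lacks the exponential suppression anticipated in \cite{TT} for $0<|c|<1$. The suppression in (\ref{bound}) comes from including the earlier part of the trajectory.

\end{document}
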